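# A short proof of the Mountford–Mourrat asymptotics for Lyapunov exponents in a small random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mountford and Mourrat found the asymptotics, as $\lambda\to0$, of the quenched and annealed Lyapunov exponents of simple random walk on $\mathbb Z^d$, $d\ge3$, in an arbitrary i.i.d. potential $\lambda V\ge0$. We give a short proof of both the lower and the upper bound. The lower bound is Jensen's inequality after a change of variable. The upper bound comes from one explicit test function. The proof also gives an error term that is uniform in the direction and in the law of the potential.

## 1. Results

Let $d\ge 3$. Let $(X_k)$ be simple random walk on $\mathbb Z^d$, with law $\mathbf P_x$ and expectation $\mathbf E_x$ when started at $x$. Let $q\in(0,1)$ be the probability that it never returns to its starting point. Let $(W(x))_{x\in\mathbb Z^d}$ be i.i.d. with values in $[0,\infty)$, not almost surely zero, with law $\mathbb P$ and expectation $\mathbb E$. No moment assumption is made.

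For a unit vector $\ell\in\mathbb R^d$ and $t>0$, put
$$
T_t=\inf\{k\ge0: X_k\cdot\ell\ge t\},\qquad
u_t(x)=\mathbf E_x\Big[\exp\Big(-\sum_{k<T_t}W(X_k)\Big)\Big].
$$
Since $T_t<\infty$ almost surely, $0<u_t\le1$. The quenched and annealed Lyapunov exponents are
$$
\alpha=\lim_{t\to\infty}-\frac1t\log u_t(0),\qquad
\bar\alpha=\lim_{t\to\infty}-\frac1t\log \mathbb E\,u_t(0). \tag{1}
$$
The first limit exists almost surely and is a finite constant [9]. The second exists by [3]. We have $\bar\alpha\le\alpha$, because $\mathbb P[u_t(0)\ge e^{-(\alpha+\varepsilon)t}]\to1$ for every $\varepsilon>0$. Set
$$
I=\mathbb E\left[q\,\frac{1-e^{-W(0)}}{1-(1-q)e^{-W(0)}}\right].
$$

**Theorem 1** (Mountford–Mourrat [8, Theorem 1.1]). *Let $W=\lambda V$, where $V$ is a fixed i.i.d. potential with values in $[0,\infty)$, not almost surely zero. For every unit vector $\ell$,*
$$
\alpha\sim\bar\alpha\sim\sqrt{2dI}\qquad\text{as }\lambda\to0 .
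$$

### Previous work

Wang [12] found the order $\sqrt\lambda$ when $V$ has a second moment. Kosygina, Mountford and Zerner [4] proved Theorem 1 for integrable $V$. For non-integrable $V$, Mountford and Mourrat proved the lower bound in [7] (50 pages) and the upper bound in [8] (18 pages). I know of no other proof.

Both [7] and [8] discretize the values of the potential, coarse-grain the walk and the environment, and split into cases according to which values dominate $I$. The lower bound also uses lattice animals and surgery on paths. The upper bound also uses the invariance principle, hitting estimates for conditioned walks, and dependent oriented percolation.

### What is new

We use none of these steps, and we prove the following stronger statement.

**Theorem 2.** *There are constants $I_0,C>0$, depending only on $d$, such that the following hold for every law of $W$ and every unit vector $\ell$.*

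*(a) Define $\theta>0$ by $\cosh\theta=1+dI$. Then $\mathbb E\,u_t(0)\le e^{-\theta t}$ for all $t>0$.*

*(b) If $I\le I_0$, then $\alpha\le\sqrt{2dI}\,(1+CI^{1/4})$.*

Thus, for $I\le I_0$,
$$
\operatorname{arcosh}(1+dI)\ \le\ \bar\alpha\ \le\ \alpha\ \le\ \sqrt{2dI}\,(1+CI^{1/4}).
$$
If $W=\lambda V$ and $\lambda\to0$, then $I\to0$ by bounded convergence, and $\operatorname{arcosh}(1+dI)\sim\sqrt{2dI}$. So Theorem 1 follows.

Apart from the existence of the limits (1), which Theorem 1 presupposes, the only result we quote is the classical bound $\mathbf P_x[X\text{ visits }0]\le C|x|^{2-d}$ [5, Theorem 1.5.4].

### Notation

Constants $C$ depend only on $d$ and may change from line to line. We write $x\sim y$ for nearest neighbours and $e_1,\dots,e_d$ for the standard basis. Both halves of the proof use the variables
$$
w(x)=e^{W(x)}-1,\qquad \rho(x)=\frac{w(x)}{q+w(x)}\in[0,1).
$$
They satisfy
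$$
I=q\,\mathbb E\rho(0),\qquad w(1-\rho)=q\rho,\qquad q+w=\frac q{1-\rho}. \tag{2}
$$
If each visit to $x$ kills the walk with probability $1-e^{-W(x)}$, and no other site kills it, then $\rho(x)$ is the probability that a walk started at $x$ is eventually killed.

## 2. Proof of Theorem 2(a)

**Lemma 3.** *Fix a site $y$, and fix arbitrary nonnegative values of the potential at all other sites. Then $u_t(0)$ is a concave function of $\rho(y)$.*

*Proof.* We may assume $y\cdot\ell<t$, since otherwise $u_t(0)$ does not depend on $\rho(y)$. Cut the path at its visits to $y$ before time $T_t$. Each visit contributes a factor $e^{-W(y)}=(1+w(y))^{-1}$, so the strong Markov property gives
$$
u_t(0)=A+B\sum_{k\ge1}\frac{r^{k-1}}{(1+w(y))^{k}}=A+\frac{B}{1+w(y)-r}.
$$
Here $A$ is the total weight of the paths that avoid $y$. The number $B$ is the total weight of the pieces before the first visit and after the last visit, and $r$ is the total weight of one excursion from $y$ back to $y$ before $T_t$. The potential at $y$ is omitted from these weights, so $A,B,r\ge0$ do not depend on it.

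Since the potential is nonnegative, $r$ is at most the return probability $1-q$. Hence $\delta=1-q-r\ge0$, and by (2),
$$
u_t(0)=A+B\,\frac{1-\rho(y)}{q+\delta\,(1-\rho(y))}.
$$
The function $s\mapsto s/(q+\delta s)$ is concave on $[0,\infty)$. ∎

Enumerate $\mathbb Z^d$, and replace the variables $\rho(y)$ one at a time by their mean $I/q$. By Lemma 3, independence and Jensen's inequality, no replacement decreases $\mathbb E\,u_t(0)$. By (2), the new value of $w(y)$ is $w_*=I/(1-I/q)\ge I$. Almost every path visits only finitely many sites before $T_t$, so bounded convergence gives
$$
\mathbb E\,u_t(0)\le \mathbf E_0\big[(1+w_*)^{-T_t}\big]\le \mathbf E_0\big[(1+I)^{-T_t}\big].
$$

Since $\sum_i\ell_i^{2j}\le1$ for every $j\geq1$, the power series of $\cosh$ gives
$$
\mathbf E_0\,e^{\theta X_1\cdot\ell}=\frac1d\sum_{i=1}^d\cosh(\theta\ell_i)\le1+\frac{\cosh\theta-1}{d}=1+I .
$$
So $e^{\theta X_k\cdot \ell}(1+I)^{-k}$ is a positive supermartingale. Stopping it at $T_t$ yields $\mathbf E_0[(1+I)^{-T_t}]\le e^{-\theta t}$. This proves (a). ∎

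## 3. Proof of Theorem 2(b)

On large scales, $\log u_t$ has slope $\alpha\ell$. We construct a stationary function $\varphi$, close to $1$ at most sites, for which a weighted mean square of the gradient of $\log(u_t/\varphi)$ is at most $2dI$. Cauchy–Schwarz along lattice lines then bounds the slope, once the lines are diverted around the rare sites of large potential.

### Step 1. The test function

Let $h(x)=\mathbf P_x[X_k=0\text{ for some }k\ge0]$, so that $h(0)=1$. We need three standard facts:
$$
h(x)\le1-q\ \ (x\ne0),\qquad
\sum_x\sum_{i=1}^d\big(h(x+e_i)-h(x)\big)^2\le 2dq,\qquad
\sum_x h(x)^4<\infty. \tag{3}
$$
The first holds because a walk from $x\neq 0$ to $0$ must visit a neighbour of $0$, where $h=1-q$ by symmetry. For the second, kill the walk outside a large box. Summation by parts shows that the corresponding sum is $2d$ times the probability of leaving the box before returning to $0$. Now let the box grow and use Fatou's lemma. The third follows from $h(x)\le C|x|^{2-d}$, since $4(d-2)>d$.

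Define the stationary random function
$$
\varphi(x)=1-\sup_{y\in\mathbb Z^d}\rho(y)\,h(x-y).
$$
By the first fact in (3),
$$
0<\min\{q,\,1-\rho(x)\}\le\varphi(x)\le1-\rho(x). \tag{4}
$$

**Lemma 4.** *We have $\mathbb E[1-\varphi(0)]\le CI^{1/4}$, and*
$$
\sum_{i=1}^d\mathbb E\big[(\varphi(e_i)-\varphi(0))^2\big]+2d\,\mathbb E\big[w(0)\varphi(0)^2\big]\le2dI. \tag{5}
$$

*Proof.* Bounding the supremum by a sum gives
$$
\mathbb E\big[(1-\varphi(0))^4\big]\le\mathbb E\big[\rho(0)^4\big]\sum_y h(y)^4\le CI,
$$
which implies the first claim.

Two suprema differ by at most the supremum of the absolute differences. Therefore
$$
(\varphi(e_i)-\varphi(0))^2\le\sum_y\rho(y)^2\big(h(e_i-y)-h(-y)\big)^2 .
$$
By (3), the first term of (5) is at most $2dq\,\mathbb E[\rho(0)^2]$. By (4) and (2),
$$
w\varphi^2\le w(1-\rho)^2=q\rho(1-\rho).
$$
So the two terms of (5) add up to at most $2dq\,\mathbb E\rho(0)=2dI$. ∎

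### Step 2. The gradient bound

From now on the law of $W$ is fixed, and $o(1)$ refers to $n\to\infty$. Let
$$
\Lambda=\{0,\dots,n\}^d,\qquad u=u_{dn},\qquad F=\log(u/\varphi).
$$
For an edge $xy$ of $\mathbb Z^d$, put
$$
c_{xy}=\varphi(x)\varphi(y),\qquad D_{xy}=|F(x)-F(y)|.
$$
For a random function $Z$ on edges, let $\langle Z\rangle_i$ be the average of $\mathbb E Z_{xy}$ over the $n(n+1)^{d-1}$ edges of $\Lambda$ parallel to $e_i$.

**Lemma 5.** $\displaystyle\sum_{i=1}^d\langle cD^2\rangle_i\le2dI+o(1)$.

*Proof.* By the Markov property,
$$
\sum_{y\sim x}\frac{u(y)}{u(x)}=2d\,(1+w(x))\qquad\text{whenever }x\cdot\ell<dn. \tag{6}
$$
This covers every $x\in\Lambda$. Multiply (6) by $\varphi(x)^2$, sum over $x\in\Lambda$, and drop the positive terms with $y\notin\Lambda$. Each edge $xy$ of $\Lambda$ contributes
$$
\varphi(x)^2\frac{u(y)}{u(x)}+\varphi(y)^2\frac{u(x)}{u(y)}=2c_{xy}\cosh D_{xy}\ \ge\ 2c_{xy}+c_{xy}D_{xy}^2
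$$
to the left side. Taking expectations and dividing by $n(n+1)^{d-1}$, we get
$$
\sum_i\langle cD^2\rangle_i\le 2d\Big(1+\frac1n\Big)\mathbb E\big[(1+w(0))\varphi(0)^2\big]-2\sum_i\mathbb E\big[\varphi(0)\varphi(e_i)\big].
$$
Since $\mathbb E[\varphi(e_i)^2]=\mathbb E[\varphi(0)^2]$, the right side converges to the left side of (5). ∎

### Step 3. Going around large values of the potential

Call a site $x$ *open* if $\rho(x)\le1-q$, which is equivalent to $w(x)\le1-q$. Otherwise call it *closed*. An edge or path is open if all its sites are open. Sites are closed independently, and Markov's inequality gives
$$
p:=\mathbb P[0\text{ is closed}]\le\frac{I}{q(1-q)}.
$$
Take $I_0=q(1-q)/16$, so that $p\le1/16$.

At an open site $x$ we have $q\le\varphi(x)\le1$ by (4). We also have $u(y)\le4d\,u(x)$ for all $y\sim x$. This follows from (6) if $x\cdot\ell<dn$, and from $u(x)=1$ otherwise. Hence
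$$
c_{xy}\ge q^2\quad\text{and}\quad D_{xy}\le\log(4d/q)\qquad\text{on every open edge of }\mathbb Z^d. \tag{7}
$$

**Lemma 6.** *Let $\Gamma$ be the lattice segment from $a$ to $b=a+ne_i$, where $n\ge1$. There is a random variable $M\ge0$ with $\mathbb EM\le Cpn$ such that, with probability at least $1-4p$, some self-avoiding open path from $a$ to $b$ has at most $M$ edges outside $\Gamma$.*

*Proof.* Work in a two-dimensional lattice plane containing $\Gamma$, with coordinates such that $a=(0,0)$ and $b=(n,0)$. Let $K_j$ be the cluster of closed sites of $(j,0)$ in this plane, where diagonal neighbours also count as adjacent. It is empty if $(j,0)$ is open. Counting self-avoiding paths gives
$$
\mathbb E|K_j|\le\sum_{k\ge1}8^{k-1}p^k\le2p.
$$
Let $K=K_0\cup\dots\cup K_n$ and $M=16|K|$. Then $\mathbb EM\le64pn$, and $K$ is almost surely finite.

If $K_j$ meets the vertical line through $a$, then $|K_j|>j$. So $K$ meets this line with probability at most $\sum_{j\ge0}\mathbb P[|K_0|>j]=\mathbb E|K_0|\le2p$. The same holds for $b$. Thus, with probability at least $1-4p$, there is a rectangle with base $\Gamma$ whose other three sides form a path $\Gamma'$ avoiding $K$.

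On this event we follow $\Gamma$ and go around $K$. To make this precise, colour a unit square of the rectangle black if it has a corner in $K$, and white otherwise. Adding edge sets modulo $2$, define
$$
G=\Gamma+\sum_{S\text{ black}}\partial S=\Gamma'+\sum_{S\text{ white}}\partial S .
$$
The only vertices of odd degree in $G$ are $a$ and $b$, so $G$ contains a self-avoiding path from $a$ to $b$. By the second expression, this path avoids $K$. By the first, each of its sites lies on $\Gamma$ or is a corner of a black square, and would therefore belong to $K$ if it were closed. So the path is open. Its edges outside $\Gamma$ are sides of black squares, and there are at most $16|K|$ such sides. ∎

### Step 4. Conclusion

For $x\in\Lambda$, the variable $u(x)$ has the law of $u_{dn-x\cdot\ell}(0)$, and $n\le dn-x\cdot\ell\le2dn$. Also, $\log\varphi(x)$ is finite and its law does not depend on $x$ or $n$. So by (1),
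$$
\frac1n\big(F(x)+\alpha\,(dn-x\cdot\ell)\big)\to0\quad\text{in probability, uniformly in }x\in\Lambda. \tag{8}
$$

Fix $i$. The edges of $\Lambda$ parallel to $e_i$ are partitioned into $(n+1)^{d-1}$ segments of length $n$. Let $\Gamma$ be one of them, with endpoints $a$ and $b$. Sum the increments of $F$ along the path of Lemma 6, using (7) for the edges outside $\Gamma$. Together with (8), this shows that with probability at least $1-4p-o(1)$,
$$
\big(\alpha|\ell_i|-o(1)\big)\,n\ \le\ |F(b)-F(a)|\ \le\ \sum_{xy\in\Gamma}D_{xy}\mathbf 1_{\{xy\text{ open}\}}+CM .
$$
The $o(1)$ terms are deterministic and uniform in $\Gamma$. The rightmost expression is always nonnegative. Taking its expectation and averaging over $\Gamma$ therefore gives
$$
(1-4p)\,\alpha|\ell_i|\le\langle D\,\mathbf 1_{\rm open}\rangle_i+Cp+o(1). \tag{9}
$$

On an open edge, (7) gives
$$
\frac1{c_{xy}}\le1+\frac{1-c_{xy}}{q^2}\le1+\frac{(1-\varphi(x))+(1-\varphi(y))}{q^2}.
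$$
By Cauchy–Schwarz and Lemma 4,
$$
\langle D\,\mathbf 1_{\rm open}\rangle_i^2\le\langle c^{-1}\mathbf 1_{\rm open}\rangle_i\,\langle cD^2\rangle_i\le(1+CI^{1/4})\,\langle cD^2\rangle_i .
$$
Insert this into (9) and take the Euclidean norm over $i=1,\dots,d$. Applying Lemma 5 and letting $n\to\infty$, we obtain
$$
(1-4p)\,\alpha\le\sqrt{2dI\,(1+CI^{1/4})}+Cp .
$$
Since $p\le CI$ and $p\le1/16$, this proves (b), and with it Theorem 1. ∎

## 4. Sources of the ideas

Site-by-site use of Jensen's inequality appears in Zerner [13, Proposition 4]. There it is applied to the quenched cost as a function of $W$, and it bounds $\alpha$ from above. The formula in the proof of Lemma 3 is the usual rank-one perturbation formula, and $q\rho$ is the single-site $t$-matrix of scattering theory. The point here is that in this variable Jensen's inequality bounds $\bar\alpha$ from below, with the sharp constant.

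Lemma 5 is a discrete form of the classical ground-state (Picone) identity. Bounding a Lyapunov exponent by the energy of a stationary test function is in the spirit of the variational formulas of Schroeder [10] and Rueß [6] for Brownian motion in bounded potentials. Keeping only the most influential site in $\varphi$ is modelled on Dyson's nearest-neighbour trial function [2]. Going around large values by planar percolation goes back to Cox and Durrett [1], and the parity argument in Lemma 6 is of the kind used by Timár [11].
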